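\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\q{\mathbf{q}}
\def\la{\langle}
\def\ra{\rangle}
\def\cX{{\check X}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\bX{\mathbf{X}}
\def\sA{\mathsf{A}}
\def\sC{\mathsf{C}}
\def\sE{\mathsf{E}}
\def\sT{\mathsf{T}}
\def\fg{\mathfrak{g}}
\def\fii{\mathfrak{i}}
\def\fl{\mathfrak{l}}
\def\tW{\widetilde{W}}
\def\ve{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
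\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The pro-$p$ Iwahori Hecke Ext-algebra as a Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group over a finite extension of $\Q_p$, with $p$ large. We identify the generic part of its pro-$p$ Iwahori Hecke Ext-algebra, with the Yoneda product, with the cohomology of an explicit dg algebra. This dg algebra is obtained by a Rees construction from the Chevalley--Eilenberg complex of the Lie algebra and the length function on the affine Weyl group. The proof expands the product as a sum over folded galleries and shows that only folds along singular walls contribute. Over unramified fields we deduce that the Bernstein subalgebra has a graded commutative derived extension, which is independent of $p$ and is described by piecewise linear functions on the Weyl fan.
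\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group over a finite extension $F$ of $\Q_p$ and let $I \subset G(F)$ be a pro-$p$ Iwahori subgroup. The pro-$p$ Iwahori Hecke algebra $\cH$ is the algebra of endomorphisms of $\bX = R[G(F)/I]$. If $R$ is a field of characteristic $p$ then taking $I$-invariants is not exact, and $\cH$ does not control the smooth representations of $G(F)$. A theorem of Schneider \cite{Sch} says that its derived version does: when $I$ is torsion free, the derived category of smooth representations is the derived category of the dg algebra of endomorphisms of $\bX$. The cohomology of this dg algebra is the Hecke Ext-algebra
$$\sE^* = \Ext^*_{G(F)}(\bX,\bX)^{\rm op}, \qquad \sE^0 = \cH .$$

Ollivier and Schneider \cite{OS1} expressed the product of $\sE^*$ as a sum of corestrictions over double cosets, and in \cite{OS2} they worked out its structure for ${\rm SL}_2(\Q_p)$. Parahoric variants are studied in \cite{KOS}, again with explicit results for ${\rm SL}_2(\Q_p)$. For general $G$ and unramified $F$, Dotto and Le Hung \cite{DLH} computed the cohomology ring of an Iwahori subgroup, which is part of the contribution of the trivial double coset. To our knowledge the sums of \cite{OS1} have not been evaluated in higher rank.

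In degree zero much more is known. Cautis and Ollivier \cite{CO} observed that the Bernstein subalgebra $\cA_\q$ of the generic affine Hecke algebra is the Rees algebra of the group algebra of the coweight lattice $\cX$ for the length function $\ell$. They used this to determine the center and to relate $\cA_\q$ to the toric variety of the Weyl fan. We show that a Rees construction also describes the Ext-algebra. Let $\fii$ be the Lie algebra of $I$, let $\tW$ be the pro-$p$ Weyl group and let $q$ be the size of the residue field. Inside the crossed product of $\tW$ with the Chevalley--Eilenberg complex of ${\rm Lie}\,G(F)$ consider the dg algebra
$$\sC = \bigoplus_{x \in \tW} q^{\ell(x)/2} \textstyle\bigwedge (\fii \cap x\fii)^* \cdot x .$$
Take coefficients $R$ modulo a fixed power of $p$, with $p$ large. We construct an additive isomorphism $\sE^* \cong H^*(\sC \otimes R)$ and compare the two products (Theorem \ref{thm:main}). The main consequence is an isomorphism of graded algebras
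\begin{equation}\label{eq:intro}
\ve\, \sE^* \ve \cong \ve\, H^*(\sC \otimes R)\, \ve ,
\end{equation}
where $\ve \in \cH$ is the sum of the idempotents attached to the generic characters of the finite torus. All but a proportion $O(1/q)$ of the characters are generic. There is no restriction on the type or rank of $G$, and $F$ may be ramified. For non-generic characters the theorem gives the leading term of each product and restricts the support of the others.

When $F$ is unramified we draw two consequences. First, the center of a sufficiently generic block of $\cH$ stays central in the corresponding part of $\sE^*$ (Corollary \ref{cor:center}). Second, the self-extensions of the compact induction of a sufficiently generic character of the Iwahori subgroup form a graded commutative algebra (Theorem \ref{thm:toric}). It is the cohomology of a commutative dg algebra over $\Z[\q^2]$ built from piecewise linear functions on the Weyl fan. Modulo $p$ it is the reduction of a single ring, whose degree zero part is the ring $\cA_0$ of \cite{CO}.

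In degree zero \eqref{eq:intro} is elementary, since $\ve$ kills the linear term of the quadratic relations. Reductions of this kind go back to Lusztig \cite{Lu} and Roche \cite{Ro}, and Venkatesh \cite{Ve} reduced certain derived Hecke algebras away from $p$ to the torus. In our setting a class on a long double coset need not be a product of shorter classes, so one cannot argue one reflection at a time. We decompose the product according to folded galleries, as is familiar from \cite{GL}. The new ingredient is Proposition \ref{prop:approx}: an extension class supported on a gallery can be cut at any point through a complex whose size does not depend on the length of the gallery. Comparing torus characters on the two sides of a fold then shows that the fold contributes nothing, unless its wall is singular. We also need Lazard's comparison with Lie algebra cohomology \cite{La} in a functorial form with torsion coefficients. Related results are due to Huber, Kings and Naumann \cite{HKN}, to Sorensen \cite{So}, and to Ardakov (see the introduction of \cite{DLH}). We prove the version we use.

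The result has three limitations. We do not evaluate the folds along singular walls, so the product is not fully determined near the trivial character. We do not claim that \eqref{eq:intro} lifts to a quasi-isomorphism of dg algebras. Finally, the lower bound on $p$ and the genericity constant are not made explicit.

\section{Notation and setup}

\subsection{Groups}

Fix a based root datum $(X,\cX,\Phi,\check\Phi)$ with finite Weyl group $W_0$, and let $G \supset B = TU$ be the corresponding group schemes over $\Z$. The field $F$ has ring of integers $\cO$, ramification index $e$ and residue field $k$ of size $q = p^f$. Let $\cO_0$ be the ring of Witt vectors of $k$. We fix $m \ge 1$ and use the coefficient ring
$$R = \cO_0/p^m .$$
A \emph{constant} is a number which depends only on the root datum, on $[F:\Q_p]$ and on $m$. Throughout, $p$ is \emph{large}, meaning larger than a suitable constant. In particular $F$ is tamely ramified, and we choose a uniformizer with $\varpi^e = up$ for a root of unity $u \in \cO_0$. We take $\varpi = p$ if $e=1$.

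Let $I \subset J \subset G(\cO)$ be the preimages of $U(k) \subset B(k)$. Then $J = I \rtimes \sT$, where $\sT \subset T(\cO)$ is the Teichm\"uller lift of $T(k)$. Let $W = W_0 \ltimes \cX$ be the extended affine Weyl group, with length function $\ell$ and Bruhat order $\le$. On $\cX$ we have $\ell(\mu) = \sum_{\alpha \in \Phi^+} |\la \alpha,\mu \ra|$. Let $\tW \subset G(F)$ be generated by $\sT$, by $N_G(T)(\Z)$ and by the elements $\mu(\varpi)$ for $\mu \in \cX$. It is an extension of $W$ by $\sT$, and $G(F) = \coprod_{x \in \tW} IxI$ (see \cite{V1}).

\subsection{Lattices}

Let $\fg$ be the Lie algebra of $G(F)$, viewed over $\Q_p$, and let $d$ be its dimension. Let $\fii = \mathfrak u(\cO) \oplus \varpi \mathfrak b^-(\cO) \subset \fg$. For $x$ in $W$ or $\tW$ put
$$I_x = I \cap xIx^{-1}, \qquad \fii_x = \fii \cap {\rm Ad}(x)\fii .$$
Since $p$ is large, the exponential is a bijection $\fii \to I$ which carries the Hausdorff series to the group law (see \cite[III.3.2.7]{La} and \cite[\S 3]{LS}). It maps $\fii_x$ onto $I_x$. Every element of $\fii$ acts topologically nilpotently on $\fg$. By Engel's theorem, $\fl/p\fl$ is therefore nilpotent for every open subalgebra $\fl \subset \fii$.

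Let $c$ be the base alcove. The lattice $\fii$ is spanned by $\varpi\mathfrak t(\cO)$ and the root spaces of the affine roots which are positive on $c$. Counting the walls which separate $xc$ from $c$, and those which separate it from both $c$ and $xyc$, gives
\begin{equation}\label{eq:index}
[\fii:\fii_x] = q^{\ell(x)}, \qquad [\fii_{xy} : \fii_x \cap \fii_{xy}] = q^{(\ell(x)+\ell(y)-\ell(xy))/2}.
\end{equation}
By the Iwahori decomposition the same formulas hold for the groups.

\subsection{The Ext-algebra}

All representations are smooth $R$-linear representations. Let $\sE^*$ be the opposite, in the graded sense, of the Yoneda algebra of $\bX = R[G(F)/I]$. Frobenius reciprocity and Shapiro's lemma give
$$\sE^* = H^*(I,\bX) = \bigoplus_{x \in \tW} H^*(I_x,R).$$
For $w \in W$ we write $\sE^*_w$ for the sum of the terms with $x$ above $w$. We write $\tau_x$ for $1 \in H^0(I_x,R)$, and $\tau_\mu$ for $\tau_{\mu(\varpi)}$. A character $\chi: \sT \to R^\times$ gives an idempotent $\ve_\chi = |\sT|^{-1}\sum_{t} \chi(t)^{-1}\tau_t$. Viewing $\chi$ as a character of $J$, we have $\bX = \bigoplus_\chi \ind_J^{G(F)}\chi$ and
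\begin{equation}\label{eq:blocks}
\ve_\chi \sE^* \ve_{\chi'} = \Ext^*_J(\chi, \ind_J^{G(F)}\chi').
\end{equation}

\subsection{The Rees dg algebra}

Let $\Lambda = \bigwedge \fg^*$ be the Chevalley--Eilenberg complex of $\fg$ over $\Q_p$. An open subalgebra $\fl \subset \fii$ defines a dg subalgebra $\Lambda(\fl) = \bigwedge \Hom(\fl,\Z_p)$ of $\Lambda$. If $\fl' \subset \fl$ then the theory of elementary divisors shows that
\begin{equation}\label{eq:incl}
\Lambda(\fl) \subset \Lambda(\fl'), \qquad [\fl:\fl']\,\Lambda(\fl') \subset \Lambda(\fl).
\end{equation}
The group $\tW$ acts on $\Lambda$. In the crossed product $\Lambda[q^{1/2}] \rtimes \tW$ put $\tau_x = q^{\ell(x)/2}x$ and
$$\sC = \bigoplus_{x \in \tW} \Lambda(\fii_x)\, \tau_x .$$

\begin{lemma}\label{lem:rees}
$\sC$ is a dg algebra over $\Z_p$, with product
\begin{equation}\label{eq:star}
(\omega\tau_x)(\omega'\tau_y) = [\fii_{xy} : \fii_x \cap \fii_{xy}]\,(\omega \wedge x\omega')\,\tau_{xy}.
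\end{equation}
\end{lemma}
\begin{proof}
The formula follows from \eqref{eq:index}. Both $\omega$ and $x\omega'$ lie in $\Lambda(\fii_x \cap \fii_{xy})$, so the right side lies in $\sC$ by \eqref{eq:incl}.
\end{proof}

\subsection{Generic characters}

A \emph{root character} of $\sT$ is a character $t \mapsto \alpha(t)^{p^j}$ with $\alpha \in \Phi$ and $0 \le j < f$. Let $\Xi_n$ be the set of products of at most $n$ root characters. It is stable under inversion and under $W$, which acts on $\sT$ through $W_0$.

Let $C$ be the constant of Theorem \ref{thm:main} below. A reflection $r \in W$ is \emph{singular} for $\chi$ if $r(\chi) \in \chi\,\Xi_C$. We write $W_\chi \subset W$ for the subgroup generated by these reflections, and we call $\chi$ \emph{generic} if $W_\chi = 1$. We call $\chi$ \emph{strongly generic} if $w(\chi) \notin \chi\,\Xi_C$ for all $w \ne 1$ in $W_0$.

The characters of $\sT$ form the group $X/(q-1)X$. For $w \neq 1$ the image of $w-1$ on this group has at least $(q-1)/C'$ elements for some constant $C'$, while $|\Xi_C|$ is bounded by a constant. So all but a proportion $O(1/q)$ of the characters are strongly generic.

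\section{The product in $\sE^*$}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for $p \ge C$. There are isomorphisms $H^*(I_x,R) \cong H^*(\Lambda(\fii_x) \otimes R)$ for $x \in \tW$, and hence an isomorphism of graded $R$-modules
$$\sE^* \cong H^*(\sC \otimes R).$$
Let $\star$ be the product on $\sE^*$ obtained from that of $\sC$. If $x,y \in W$, $a \in \ve_\chi\sE^*_x$ and $b \in \sE^*_y$ then
$$a \cdot b - a \star b \ \in \bigoplus_{z \in W_\chi xy,\ z > xy} \sE^*_z .$$
\end{theorem}

\begin{corollary}\label{cor:main}
If $\chi$ is generic then $a \cdot b = a \star b$ for all $a \in \ve_\chi \sE^*$ and $b \in \sE^*$. If $\ve$ is the sum of the $\ve_\chi$ for $\chi$ generic, then $\ve\sE^*\ve \cong \ve H^*(\sC \otimes R)\ve$ as algebras graded by $\Z \times W$.
\end{corollary}

\subsection{Lie algebra cohomology}

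Let $\fl$ be a Lie algebra which is free of finite rank over $\Z_p$, with $\fl/p\fl$ nilpotent. We say that a finite $\fl$-module has \emph{depth} at most $n$ if it is killed by the $n$th power of the ideal of the enveloping algebra generated by $p$ and $\fl$. If $p$ is large compared with the rank and with $n$, the Hausdorff series makes $\fl$ into a pro-$p$ group $\exp\fl$, and such a module exponentiates to a module over $\exp\fl$.

\begin{proposition}\label{prop:lazard}
Fix $r$ and $n$, and let $p$ be sufficiently large in terms of $r$ and $n$. For $\fl$ as above of rank at most $r$, and $V$ of depth at most $n$, there is an isomorphism
$$H^*(\exp \fl, V) \cong H^*(\fl,V)$$
which is natural in the pair $(\fl,V)$. It respects cup products when $V = \Z/p^j$ with $j \le n$.
\end{proposition}
\begin{proof}
Put $N = 2r$ and assume $p > 2N$. Let $\gamma_i\fl$ be the lower central series. Filter $\fl$ by $\fl^i = \gamma_i\fl + p\fl$ for $1 \le i \le N$ and $\fl^{i+N} = p\fl^i$. This defines a valuation $v$ with $v(p) = N$, and $\fl$ has an adapted basis $Y_a$ with $1 \le v(Y_a) \le r$. Since $v(Y_a)+v(Y_b) \le N$, we have $[\fl^i,\fl^j] \subset \fl^{i+j}$. Morphisms of Lie algebras respect these filtrations.

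With the valuation $v/N$ the Lie algebra $\fl$ is saturated in the sense of Lazard. Let $\Gamma = \exp\fl$, let $A = \Z_p[[\Gamma]]$, and let $A'$ be the completed enveloping algebra of $\fl$. By \cite[III.2.3.3, IV.3.2.5--6]{La}, both $A$ and $A'$ are filtered subalgebras of the completion $S$ of $A' \otimes \Q_p$, compatibly with coproducts, and both have associated graded $U(\gr \fl)$. Here $\gr\fl$ is a Lie algebra over $\gr\Z_p$.

For $i \ge p$ the $i$th terms of the series $\exp Y_a$ and $\log (\exp Y_a)$ have valuation at least $i - N(i-1)/(p-1) \ge p/2$. The earlier terms have $p$-integral coefficients. Hence $A$ and $A'$ have the same image in $S$ modulo elements of valuation at least $p/2$. This gives functorial identifications
\begin{equation}\label{eq:trunc}
A/A^i = A'/A'^i \qquad (i \le p/2).
\end{equation}

Filter $V$ by $V^i = A'^iV$, with $V^i = V$ for $i \le 0$. Then $V^L = 0$ for $L = nN$. Let $A''$ be either $A$ or $A'$. For a filtered complex $P$ of $A''$-modules, let $F_j(P) \subset \Hom_{A''}(P,V)$ be the subcomplex of maps sending $P^i$ into $V^{i-j}$ for all $i$.

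The Chevalley--Eilenberg resolution of $\gr\Z_p$ over $U(\gr\fl)$ lifts to a resolution $P$ of $\Z_p$ by filtered free $A''$-modules, with a filtered $\Z_p$-linear contracting homotopy \cite[V.2.1.1, V.2.2.2]{La}. Its generators have valuation at most $r^2$, so $F_j(P) = \Hom_{A''}(P,V)$ for $j \ge r^2$. The completed bar resolution $P^{\rm bar}$ is also filtered free with a filtered contracting homotopy. The two resolutions are thus homotopy equivalent through filtered maps and homotopies. It follows that
$$F_j(P^{\rm bar}) \hookrightarrow \Hom_{A''}(P^{\rm bar},V)$$
is a quasi-isomorphism for $j \ge r^2$. The target computes $H^*(\Gamma,V)$ if $A''=A$ and $H^*(\fl,V)$ if $A''=A'$. Cochains in the source vanish in filtration $j+L$. By \eqref{eq:trunc} the source is therefore the same for $A$ and $A'$ as long as $j + L \le p/2$.

This defines the isomorphism, and it does not depend on $j$. A morphism of pairs sends $F_j$ to $F_{j+L}$. For $V = \Z/p^{i}$ the cup product sends $F_j \otimes F_j$ to $F_{2j}$. Both operations are given by the same formulas for $A$ and $A'$. The remaining claims follow once $p \ge 4r^2+4L$.
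\end{proof}

Applied to $\fii_x$, this gives the isomorphisms in Theorem \ref{thm:main}. They commute with restriction, conjugation and cup products. By the \emph{characters} of a module we mean the characters of $\sT$ which occur in it.

\begin{lemma}\label{lem:chars}
Let $w \in W$ and let $M$ be a finite $I_w \rtimes \sT$-module with characters in $\psi\,\Xi_n$. Then $H^*(I_w,M)$ is finite and has characters in $\psi\,\Xi_{n+d}$.
\end{lemma}
\begin{proof}
The module $M$ is filtered by characters with values in $k^\times$, so we may take $M = k$. Then $H^*(I_w,k)$ is a subquotient of $\Lambda(\fii_w)\otimes k$, whose characters lie in $\Xi_d$.
\end{proof}

\subsection{Corestriction}

\begin{lemma}\label{lem:cores}
Let $\fl' \subset \fl$ be open subalgebras of $\fii$. Under Proposition \ref{prop:lazard}, the corestriction $H^*(\exp\fl',R) \to H^*(\exp\fl,R)$ is induced by the map $\Lambda(\fl') \to \Lambda(\fl)$ given by $\omega \mapsto [\fl:\fl']\,\omega$.
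\end{lemma}
\begin{proof}
We may use coefficients $\Z/p^m$. Both maps are transitive. A proper subalgebra of $\fl$ cannot surject onto $\fl/(p\fl+[\fl,\fl])$, because $\fl/p\fl$ is nilpotent. So we may assume that $\fl'$ is an ideal of index $p$. Then $\exp\fl'$ has index $p$ in $\exp\fl$.

Since $\fg$ is unimodular, the wedge product makes $\Lambda(\fl)/p^m$ a self-dual complex of free modules over the self-injective ring $\Z/p^m$. The cup product $H^i \times H^{d-i} \to H^d = \Lambda^d(\fl)/p^m$ is therefore perfect. Both maps satisfy the projection formula, so it is enough to compare them in degree $d$.

Let $\omega'$ generate $\Lambda^d(\fl')$, so that $\omega = p\omega'$ generates $\Lambda^d(\fl)$. With coefficients in $\Z/p^{m+1}$ we have $\res\omega = p\omega'$, and hence $p\cores\omega' = \cores\res\omega = p\omega$. Thus $\cores\omega' = \omega$ modulo $p^m$.
\end{proof}

\subsection{Cutting an extension class}

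Let $Z$ be a set with commuting left and right actions of $J$. Assume that the right action is free with finitely many orbits and that the left action on $Z/J$ is smooth. Then $M \mapsto R[Z] \otimes_{R[J]} M$ is an exact functor on smooth $J$-modules. Maps of such sets give natural transformations, and partitions give direct sum decompositions. We write $\cT_w$ for the functor attached to $JwJ$. Then $\ind_J^{G(F)}M = \bigoplus_{w \in W}\cT_wM$ as $J$-modules, and $\cT_{y'}\cT_{y''} = \cT_{y'y''}$ when the lengths add. Shapiro's lemma gives
\begin{equation}\label{eq:shapiro}
\Ext^*_J(\chi,\cT_wM) = \Hom_\sT\big(w^{-1}(\chi), H^*(I_{w^{-1}},M)\big),
\end{equation}
naturally in $M$ in the derived category.

Suppose that $\ell(y'y'') = \ell(y')+\ell(y'')$. Put $\fl_1 = \fii_{y'^{-1}}$, $\fl_2 = \fii_{y''}$ and $\fl_{12} = \fl_1 \cap \fl_2$, and let $\Gamma_1,\Gamma_2,\Gamma_{12}$ be the corresponding groups. No wall separates $c$ from both $y'^{-1}c$ and $y''c$. Hence
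\begin{equation}\label{eq:exact}
0 \to \fl_{12} \to \fl_1 \oplus \fl_2 \to \fii \to 0
\end{equation}
is exact, and comparing indices gives $I = \Gamma_1\Gamma_2$.

\begin{lemma}\label{lem:V}
There is a constant $n$ with the following property. For all $y',y''$ as above there exist a finite $R[(I \times I) \rtimes \sT]$-module $V$ with characters in $\Xi_n$, and a linear map $\lambda: V \to R$ invariant under the diagonal copy of $J$, such that the induced map
$$H^*(\Gamma_1 \times \Gamma_2, V) \to H^*(\Gamma_{12},R)$$
is surjective.
\end{lemma}
\begin{proof}
We first show that, modulo $p^m$, the diagrams \eqref{eq:exact} come from a finite list which does not depend on $p$. Let $\fl$ be one of the four Lie algebras $\fl_{12},\fl_1,\fl_2,\fii$. It is the sum of $\varpi\mathfrak t(\cO)$ and of lattices $\varpi^{m_\alpha}\fg_\alpha(\cO)$ in the root spaces. Replacing $\cO$ by $\Z[t]$ and $\varpi$ by $t$ gives a Lie algebra which is free of finite rank over $\Z[s]$, where $s = t^e$. Put
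$$\cR = \Z[s_0,\dots,s_{f-1}]/(s_0^m,\dots,s_{f-1}^m),$$
and let $\fl^\cR$ be the product over $j$ of the base changes of this Lie algebra along $s \mapsto s_j$. It is nilpotent and graded by $X^f$. Its base change along $s_j \mapsto u^{p^j}p$ is $\fl \otimes_{\Z_p} R$, on which $\sT$ acts through the grading. The sequence \eqref{eq:exact} stays exact over $\cR$.

In the monomial bases, the brackets and the inclusions have entries which are powers of some $s_j$ times bounded integers, and these powers vanish from the $m$th on. So only finitely many graded diagrams over $\cR$ occur. Fix one of them.

Let $L, L_1, L_2, L_{12}$ be the corresponding unipotent groups over $\cR_\Q$. The ring of functions $\cO(L)$ is a module over $L \times L$. Evaluation at $1$ gives a surjection of Chevalley--Eilenberg complexes
\begin{equation}\label{eq:ev}
C^*(\fl_1^\cR \times \fl_2^\cR, \cO(L)) \to C^*(\fl_{12}^\cR, \cR_\Q).
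\end{equation}
Both are bounded complexes of free $\cR_\Q$-modules. We claim that \eqref{eq:ev} is a quasi-isomorphism. This can be checked modulo the nilpotent maximal ideal of $\cR_\Q$, that is, over $\Q$. There the orbit of $1 \in L$ under $L_1 \times L_2$ is open by \eqref{eq:exact}, and closed because the group is unipotent. So $L = (L_1 \times L_2)/L_{12}$. The claim now follows from Shapiro's lemma, since rational cohomology of unipotent groups in characteristic zero is Lie algebra cohomology \cite{Ho}.

Consequently \eqref{eq:ev} has a section as a map of complexes. The section takes values in cochains with coefficients in a finitely generated graded $L \times L$-submodule of $\cO(L)$. This submodule, its nilpotent action of $\fii^\cR \times \fii^\cR$, the evaluation map and the section are all defined over $\cR[1/D]$ for some integer $D$. For $p > D$ we change base to $R$. We get a module $V$ and a functional $\lambda$ such that $H^*(\fl_1 \times \fl_2,V) \to H^*(\fl_{12},R)$ is surjective. As the list of diagrams is finite, $D$, the depth of $V$ and its weights are bounded by constants. Proposition \ref{prop:lazard} completes the proof.
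\end{proof}

\begin{proposition}\label{prop:approx}
Let $\ell(y'y'') = \ell(y')+\ell(y'')$ and let $\chi',\chi''$ be characters. There is a bounded complex $K$ of smooth $J$-modules and a morphism $\kappa: K \to \cT_{y''}\chi''$ in the derived category such that:
\begin{enumerate}
\item the cohomology of $K$ is finite, with characters in $y''(\chi'')\,\Xi_{n+d}$;
\item the map $\Ext^*_J(\chi',\cT_{y'}K) \to \Ext^*_J(\chi',\cT_{y'y''}\chi'')$ induced by $\kappa$ is surjective.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\psi = y''(\chi'')$, so that $\cT_{y''}\chi'' = C(I/\Gamma_2) \otimes \psi$, where $C(-)$ denotes locally constant $R$-valued functions. The $(I \times I)\rtimes\sT$-module $C(I)$ is induced from the trivial representation of the diagonal $J$. So the functional of Lemma \ref{lem:V} defines an equivariant map $V \to C(I)$. Take derived invariants under $1 \times \Gamma_2$, for which $C(I)$ is acyclic, and twist by $\psi$. This gives a morphism of complexes of $J$-modules
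$$\kappa: K = {\rm R}\Gamma(\Gamma_2,V) \otimes \psi \longrightarrow C(I/\Gamma_2) \otimes \psi .$$
Property (1) is Lemma \ref{lem:chars}. Up to the twist, $H^*(\Gamma_1,\kappa)$ is the map
$$H^*(\Gamma_1 \times \Gamma_2,V) \to H^*(\Gamma_1 \times \Gamma_2, C(I)) = H^*(\Gamma_{12},R),$$
where the equality holds because $I = \Gamma_1\Gamma_2$. It is surjective by Lemma \ref{lem:V}. Since $|\sT|$ is prime to $p$, property (2) follows from \eqref{eq:shapiro}.
\end{proof}

\subsection{Galleries}\label{sec:galleries}

Let $M,M',M''$ be sums of characters of $J$. Consider classes $a \in \Ext^*_J(M,\cT_xM')$ and $b \in \Ext^*_J(M',\cT_yM'')$. Up to the sign in the definition of the opposite algebra, $a \cdot b$ is the composite
\begin{equation}\label{eq:comp}
M \xrightarrow{\ a\ } \cT_xM' \xrightarrow{\cT_x(b)} \cT_x\cT_yM'' \longrightarrow \bigoplus_{z \in W} \cT_zM'' .
\end{equation}
We omit shifts. The last arrow is induced by the multiplication map from $Z = JxJ \times^J JyJ$ to $G(F)$.

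Choose a reduced expression $y = s_1 \cdots s_r\,o$ with $\ell(o) = 0$. Put $y_i' = s_1\cdots s_i$ and $y_i'' = s_{i+1}\cdots s_r\,o$. For each $i$ we have
$$Z = JxJ \times^J Jy_i'J \times^J Jy_i''J .$$
Given a point of $Z$, let $Jx_iJ$ be the double coset containing the product of its first two components. Then $x_0 = x$. If $x_{i-1}s_i > x_{i-1}$ then $x_i = x_{i-1}s_i$. Otherwise $x_i$ is $x_{i-1}s_i$ or $x_{i-1}$, and in the second case we call $i$ a \emph{fold}. The sequence $\gamma = (x_0,\dots,x_r)$ is the \emph{type} of the point.

The partition of $Z$ into types splits the last arrow of \eqref{eq:comp}, so that $a \cdot b = \sum_\gamma (a \cdot b)_\gamma$. Put $z_i = x_iy_i''$. Then $z_0 = xy$, and $(a\cdot b)_\gamma$ lies in the summand indexed by $z_r$. If $i$ is not a fold then $z_i = z_{i-1}$. If $i$ is a fold then
\begin{equation}\label{eq:fold}
z_i = r_iz_{i-1} > z_{i-1}, \qquad r_i = x_{i-1}s_ix_{i-1}^{-1}.
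\end{equation}
The inequality is the fact that $vs > v$ and $sv' > v'$ imply $vsv' > vv'$ \cite[Lemma 2.2.10]{BB}, applied to $v = x_{i-1}s_i$, $s=s_i$ and $v' = y_i''$.

\begin{lemma}\label{lem:unfolded}
Let $\gamma_0$ be the type without folds. For $a \in \sE^*_x$ and $b \in \sE^*_y$ we have $(a \cdot b)_{\gamma_0} = a \star b$.
\end{lemma}
\begin{proof}
Here $M = M' = M'' = R[J/I]$. We lift $x,y$ to $\tW$ and assume that $a \in H^*(I_x,R)$ and $b \in H^*(I_y,R)$. The composite of the first two arrows of \eqref{eq:comp} is a class in $H^*(I,R[Y])$, where $Y = (IxI \times^I IyI)/I$. The set $Y$ maps bijectively to $Z/J$.

We count the points of type $\gamma_0$ in $Y$. There are $q^{\ell(x)}$ choices for the first component. At the $i$th step there are $q$ choices if $x_{i-1}s_i > x_{i-1}$, and one choice otherwise. The total is $q^{(\ell(x)+\ell(y)+\ell(xy))/2}$. By \eqref{eq:index} this equals $[I : I_x \cap I_{xy}]$, which is the size of the $I$-orbit of the point $(x,y)$. That point has type $\gamma_0$, so the points of type $\gamma_0$ form this single orbit.

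Shapiro's isomorphism for the orbit is restriction to $I_x \cap I_{xy}$ followed by evaluation at $(x,y)$. It sends our class to $x_*b \cup a$, with both factors restricted to $I_x \cap I_{xy}$. The map $R[I/(I_x \cap I_{xy})] \to R[I/I_{xy}]$ induces corestriction. Taking the sign of the opposite algebra into account, we obtain
$$(a \cdot b)_{\gamma_0} = \cores_{I_x \cap I_{xy}}^{I_{xy}}(a \cup x_*b).$$
This is one term of the product formula of \cite{OS1}. By Proposition \ref{prop:lazard} and Lemma \ref{lem:cores} it is computed by \eqref{eq:star}.
\end{proof}

\begin{lemma}\label{lem:folded}
Let $M = \chi$, $M' = \chi'$ and $M'' = \chi''$ be characters. If $(a \cdot b)_\gamma \ne 0$ then $\chi \in z_i(\chi'')\,\Xi_{n+2d}$ for every $0 \le i \le r$.
\end{lemma}
\begin{proof}
Fix $i$ and write $y' = y_i'$ and $y'' = y_i''$. The initial segment $(x_0,\dots,x_i)$ singles out a $J \times J$-stable subset of $JxJ \times^J Jy'J$, which maps to $Jx_iJ$. Projection onto this subset followed by multiplication is a natural transformation
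$$\phi: \cT_x\cT_{y'} \to \cT_{x_i}.$$
The rest of the type of a point depends only on its image in $Jx_iJ \times^J Jy''J$. Hence $(a \cdot b)_\gamma$ factors through
$$\phi_{\cT_{y''}\chi''} \circ \cT_x(b) \circ a \ : \ \chi \to \cT_{x_i}\cT_{y''}\chi''.$$
By Proposition \ref{prop:approx} we can write $b = \cT_{y'}(\kappa) \circ b'$ with $b' \in \Ext^*_J(\chi',\cT_{y'}K)$. By naturality of $\phi$, the displayed morphism equals
$$\cT_{x_i}(\kappa) \circ \phi_K \circ \cT_x(b') \circ a .$$
So $\Ext^*_J(\chi,\cT_{x_i}K)$ is nonzero. By \eqref{eq:shapiro}, Lemma \ref{lem:chars} and Proposition \ref{prop:approx}(1), this forces $x_i^{-1}(\chi) \in y''(\chi'')\,\Xi_{n+2d}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $C \ge 2n+4d$, large enough that the preceding results hold for $p \ge C$. Decomposing by idempotents and using \eqref{eq:blocks}, we may assume that $a \in \ve_\chi\sE^*_x\ve_{\chi'}$ and $b \in \ve_{\chi'}\sE^*_y\ve_{\chi''}$. This reduction is compatible with $\star$: a product with a factor of length zero involves no folds, so by Lemma \ref{lem:unfolded} the idempotents act in the same way for both products. The same lemma shows that $a \cdot b - a \star b$ is the sum of the terms $(a \cdot b)_\gamma$ for which $\gamma$ has at least one fold.

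Suppose that such a term is nonzero, and let $i$ be any fold of $\gamma$. Lemma \ref{lem:folded} applied to $i-1$ and to $i$ gives
$$\chi \in z_{i-1}(\chi'')\,\Xi_{n+2d} \qquad \text{and} \qquad \chi \in r_iz_{i-1}(\chi'')\,\Xi_{n+2d}.$$
Applying $r_i$ to the first relation and comparing with the second, we find $r_i(\chi) \in \chi\,\Xi_C$. Thus every $r_i$ is singular for $\chi$. By \eqref{eq:fold} we conclude that $z_r \in W_\chi xy$ and $z_r > xy$. \qed

\section{Structure of $\sE^*$ over the center of $\cH$}\label{sec:center}

From now on $F$ is unramified. Then $\fg \otimes_{\Q_p} F$ is a product of $f$ copies of ${\rm Lie}\,G$. So each $\Lambda(\fii_x) \otimes \cO$ is graded by \emph{weights} $(\beta_j) \in X^f$, and so is $\sE^*$. On a form of weight $(\beta_j)$ the group $\sT$ acts through $\sum_j p^j\beta_j \in X/(q-1)X$. The element $\mu(p)$ acts by $p^{\la\beta,\mu\ra}$, where $\beta = \sum_j\beta_j$.

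\begin{lemma}\label{lem:weight}
Let $\chi$ be strongly generic and $w_1,w_2 \in W_0$. Then $\ve_{w_1\chi}(\sC \otimes \cO)\ve_{w_2\chi}$ is spanned by the elements $\omega\tau_x\ve_{w_2\chi}$, where $\omega \in \Lambda(\fii_x) \otimes \cO$ has weight zero and $x$ maps to $w_1w_2^{-1}$ in $W_0$.
\end{lemma}
\begin{proof}
Here we lift characters to $\cO^\times$. Let $\sT$ act on $\omega$ by $\theta \in \Xi_d$, and let $w \in W_0$ be the image of $x$. Then $\omega\tau_x\ve_{\chi'} = \ve_{\theta\, w(\chi')}\,\omega\tau_x$. The equation $w_1\chi = \theta \cdot ww_2\chi$ forces $ww_2 = w_1$ and $\theta = 1$.

It remains to see that $\theta = 1$ implies that the weight is zero. In a fixed basis of $X$ the coordinates of the $\beta_j$ are bounded by a constant, so they are smaller than $(p-1)/2$ in absolute value. Hence $\sum_j p^j\beta_j \in (q-1)X$ implies first that this sum vanishes, and then that each $\beta_j$ does.
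\end{proof}

The next result is a Bernstein relation in all cohomological degrees.

\begin{proposition}\label{prop:bernstein}
Let $\chi$ be generic and let $a \in \ve_\chi\sE^*_x$ have weight $(\beta_j)$. Let $w \in W_0$ be the image of $x$, and let $\mu \in \cX$. Then
$$\tau_\mu \cdot a = p^{\la\beta,\mu\ra}\, a \cdot \tau_{w^{-1}\mu} \quad \text{if } \la\beta,\mu\ra \ge 0, \qquad
p^{-\la\beta,\mu\ra}\,\tau_\mu \cdot a = a \cdot \tau_{w^{-1}\mu} \quad \text{if } \la\beta,\mu\ra \le 0 .$$
\end{proposition}
\begin{proof}
Since $\tau_\mu$ commutes with $\ve_\chi$, Corollary \ref{cor:main} applies to both products. The identities hold in $\sC \otimes \cO$ by the definition of the crossed product, because $\ell(\mu) = \ell(w^{-1}\mu)$.
\end{proof}

\begin{corollary}\label{cor:center}
Let $\chi$ be strongly generic and put $\ve' = \sum_{w \in W_0}\ve_{w\chi}$. The center of $\ve'\cH\ve'$ is central in $\ve'\sE^*\ve'$.
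\end{corollary}
\begin{proof}
By Vign\'eras \cite{V2}, the center of $\cH$ consists of the $W_0$-invariants in the subalgebra spanned by the products $\tau_tE_\mu$, where $E_\mu$ is the Bernstein element. The element $E_\mu$ is obtained from a reduced expression for $\tau_\mu$ by replacing some factors $\tau_s$ with $\tau_s - c_s$, where $c_s$ is a sum over the image of a coroot in $\sT$ \cite{V1}. Each $c_s$ is killed by the central idempotent $\ve'$ of $\cH$. So the center of $\ve'\cH\ve'$ is spanned by the elements
$$\zeta_\mu = \sum_{w \in W_0}\ve_{w\chi}\tau_{w\mu} \qquad (\mu \in \cX).$$
Let $a \in \ve_{w_1\chi}\sE^*\ve_{w_2\chi}$. Lemma \ref{lem:weight} and Proposition \ref{prop:bernstein} give $\zeta_\mu \cdot a = \tau_{w_1\mu} \cdot a = a \cdot \tau_{w_2\mu} = a \cdot \zeta_\mu$.
\end{proof}

\section{Toric geometry}

We keep the assumption that $F$ is unramified, and we fix a strongly generic character $\chi$. We now make explicit the algebra
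$$\cA^* = \ve_\chi\sE^*\ve_\chi = \Ext^*_{G(F)}\big(\ind_J^{G(F)}\chi, \ind_J^{G(F)}\chi\big)^{\rm op}.$$

\subsection{Piecewise linear functions}

Let $\q$ be an indeterminate. Consider the Lie algebra $\fii_\q = (\mathfrak u \oplus \q^2\mathfrak b^-)^f$ over $\Z[\q^2]$, with the basis obtained from a Chevalley basis. Let $\omega$ be a monomial of weight zero in the dual basis of $\bigwedge\fii_\q^*$. For $\alpha \in \Phi^+$ let $n_\alpha(\omega)$ be the number of its factors attached to the roots $\pm\alpha$. Define
$$\varphi_\omega(\mu) = \sum_{\alpha \in \Phi^+}\big(f - n_\alpha(\omega)\big)\,|\la\alpha,\mu\ra| .$$
This function is linear on each Weyl chamber, and $\varphi_1 = f\ell$. Inside $\bigwedge\fii_\q^*[\q^{\pm1}] \otimes \Z[\cX]$ put
$$[\omega,\mu] = \q^{\varphi_\omega(\mu)}\,\omega \otimes e^\mu ,$$
and let $\sA_\q$ be the $\Z[\q^2]$-span of these elements. Thus $\sA_\q$ is a sum of Rees modules, one for each function $\varphi_\omega$. For $f=1$ its degree zero part becomes the algebra $\cA_\q$ of \cite{CO} after adjoining $\q$.

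\begin{theorem}\label{thm:toric}
$\sA_\q$ is a commutative dg algebra, and $\cA^* \cong H^*(\sA_\q \otimes_{\Z[\q^2]} R)$ as algebras, where $\q^2 \mapsto p$. In particular $\cA^*$ is graded commutative, graded by $\cX$, and independent of $\chi$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:weight}, $\ve_\chi(\sC \otimes \cO)\ve_\chi$ is the direct sum over $\mu \in \cX$ of the weight zero parts of $(\Lambda(\fii_\mu) \otimes \cO)\tau_\mu$. The elements $\mu(p)$ act trivially on forms of weight zero. So this dg algebra is contained in the ordinary tensor product of $\Lambda \otimes F[p^{1/2}]$ with $\Z[\cX]$.

A basis of $\fii_\mu$ is obtained from that of $\fii$ by multiplying the root vectors for $\alpha$ by $p^{\max(0,\la\alpha,\mu\ra)}$. The roots occurring in $\omega$ add up to zero. Hence the basis element of $\Lambda(\fii_\mu) \otimes \cO$ corresponding to $\omega$ is
$$p^{-\frac12\sum_{\alpha \in \Phi^+} n_\alpha(\omega)|\la\alpha,\mu\ra|}\,\omega .$$
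Multiplying by $\tau_\mu = p^{f\ell(\mu)/2}\mu(p)$ gives the value of $[\omega,\mu]$ at $\q^2 = p$. The proof of Lemma \ref{lem:rees}, with $\q^2$ in place of $p$, shows that $\sA_\q$ is closed under the product and the differential. Now apply Corollary \ref{cor:main}.
\end{proof}

\subsection{The special fibre}

Let $\sA_0 = \sA_\q/\q^2\sA_\q$. Its product is given by
\begin{equation}\label{eq:SR}
[\omega,\mu]\,[\omega',\nu] =
\begin{cases}
[\omega \wedge \omega',\mu+\nu] & \text{if } \varphi_\omega(\mu)+\varphi_{\omega'}(\nu) = \varphi_{\omega\wedge\omega'}(\mu+\nu),\\
0 & \text{otherwise,}
\end{cases}
\end{equation}
with the evident conventions when $\omega \wedge \omega'$ is zero or minus a monomial. For $\omega = \omega' = 1$ the condition says that $\mu$ and $\nu$ lie in a common chamber. So the degree zero part is the ring $\cA_0$, which for adjoint groups is identified in \cite{CO} with the equivariant cohomology of the toric variety of the Weyl fan.

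\begin{corollary}\label{cor:fibre}
Take $R = k$.
\begin{enumerate}
\item We have $\cA^* \cong H^*(\sA_0) \otimes k$. The ring $H^*(\sA_0)$ depends only on the root datum and $f$.
\item If $\mu \in \cX$ is regular then $\cA^*[\tau_\mu^{-1}] \cong k[\cX] \otimes_k \bigwedge (X \otimes k)^{\oplus f}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The summands of $\sA_0$ indexed by $\cX$ are finite complexes of free abelian groups. As in the proof of Lemma \ref{lem:V}, they fall into finitely many isomorphism classes. Their cohomology therefore has no $p$-torsion for large $p$, which gives (1).

The elements $[\omega,\nu]$ for which $\omega$ involves a root span a dg ideal. For such $\omega$ we have $\varphi_\omega(\mu) < f\ell(\mu)$, so by \eqref{eq:SR} each of them is killed by a power of $[1,\mu]$. The quotient by this ideal is the tensor product of $\cA_0$ with the exterior algebra in (2), with zero differential. Inverting $[1,\mu]$ in $\cA_0$ kills $[1,\nu]$ unless $\nu$ lies in the closed chamber of $\mu$, and the result is the group algebra of $\cX$. This proves (2).
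\end{proof}

\begin{remark}
Let $G = {\rm SL}_2$ and $F = \Q_p$. The monomials of weight zero are $1$, $\xi$, $\eta$ and $\xi\eta$, where $\xi$ is the form dual to the torus and $\eta$ is the product of the two root forms. We have $\varphi_1 = \varphi_\xi = \ell$ and $\varphi_\eta = \varphi_{\xi\eta} = -\ell$. The differential sends $[\xi,\mu]$ to $\pm\q^{2\ell(\mu)}[\eta,\mu]$. Thus modulo $p$ all four monomials give classes when $\mu \ne 0$, while only $1$ and $\xi\eta$ do when $\mu = 0$. By \eqref{eq:SR}, multiplication by $[1,\mu]$ either kills a class of degree $0$ or $1$ or moves it away from the origin of $\cX$. It either kills a class of degree $2$ or $3$ or moves it towards the origin.
\end{remark}

\begin{thebibliography}{HKN}

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem[CO]{CO} S. Cautis and R. Ollivier, \emph{On the center of the generic affine Hecke algebra}, arXiv:2503.21097.

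\bibitem[DLH]{DLH} A. Dotto and B. V. Le Hung, \emph{Cohomology of $p$-adic Chevalley groups}, arXiv:2507.13500.

\bibitem[GL]{GL} S. Gaussent and P. Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math. J. 127 (2005).

\bibitem[Ho]{Ho} G. Hochschild, \emph{Cohomology of algebraic linear groups}, Illinois J. Math. 5 (1961).

\bibitem[HKN]{HKN} A. Huber, G. Kings and N. Naumann, \emph{Some complements to the Lazard isomorphism}, Compos. Math. 147 (2011).

\bibitem[KOS]{KOS} K. Kozio{\l}, R. Ollivier and J. Stockton, \emph{Parahoric Hecke Ext-algebras in characteristic $p$}, arXiv:2407.15699.

\bibitem[LS]{LS} A. Lahiri and C. Sorensen, \emph{Rigid vectors in $p$-adic principal series representations}, Israel J. Math. 259 (2024).

\bibitem[La]{La} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).

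\bibitem[OS1]{OS1} R. Ollivier and P. Schneider, \emph{The modular pro-$p$ Iwahori--Hecke Ext-algebra}, in: Representations of reductive groups, Proc. Sympos. Pure Math. 101, Amer. Math. Soc., 2019.

\bibitem[OS2]{OS2} R. Ollivier and P. Schneider, \emph{On the pro-$p$ Iwahori Hecke Ext-algebra of ${\rm SL}_2(\Q_p)$}, arXiv:2104.13422.

\bibitem[Ro]{Ro} A. Roche, \emph{Types and Hecke algebras for principal series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 31 (1998).

\bibitem[Sch]{Sch} P. Schneider, \emph{Smooth representations and Hecke modules in characteristic $p$}, Pacific J. Math. 279 (2015).

\bibitem[So]{So} C. Sorensen, \emph{Hochschild cohomology and $p$-adic Lie groups}, M\"unster J. Math. 14 (2021).

\bibitem[Ve]{Ve} A. Venkatesh, \emph{Derived Hecke algebra and cohomology of arithmetic groups}, Forum Math. Pi 7 (2019).

\bibitem[V1]{V1} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compos. Math. 152 (2016).

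\bibitem[V2]{V2} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori--Hecke algebra of a reductive $p$-adic group II}, M\"unster J. Math. 7 (2014).

\end{thebibliography}

\end{document}
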